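\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cpw}{\operatorname{cpw}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tab}{\mathit{Tab}}

\begin{document}
\title{Finding connected path decompositions in time $n^{O(k)}$,\\ and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected pathwidth of a graph is the least width of a path decomposition in which every prefix covers a connected subgraph. Dereniowski, Osula and Rz\k{a}\.zewski showed how to decide in time $f(k)\cdot n^{O(k^2)}$ whether it is at most $k$. Kant\'e, Paul and Thilikos reduced this to $2^{O(k^2)}\cdot n$.
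We give an algorithm with running time $(4n)^{2k+O(1)}$, which improves on both whenever $k=\omega(\log n)$.
We also prove that time $2^{o(k^2)}\cdot n^{o(k)}$ is impossible under the Exponential Time Hypothesis. Thus our algorithm and that of Kant\'e, Paul and Thilikos are both optimal up to a constant factor in the exponent.
Finally, we compute connected pathwidth in time $O(1.999^n)$, answering a question of Dereniowski, Osula and Rz\k{a}\.zewski.
\end{abstract}

\section{Introduction}

A path decomposition can be read as a plan for a team of searchers who clean a graph. The bags are the successive positions of the team, and the union of the bags seen so far is the territory already visited. Requiring this territory to stay connected leads to the \emph{connected pathwidth} $\cpw(G)$, which is one less than the monotone connected node search number~\cite{Der,KPT}.

We study the time needed to decide whether $\cpw(G)\le k$ for a graph $G$ with $n$ vertices. The problem is at least as hard as its counterpart for pathwidth, because adding a universal vertex to a graph of pathwidth $k$ gives a graph of connected pathwidth $k+1$.

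\subsection{Related work}

The first algorithm that is polynomial for each fixed $k$ is due to Dereniowski, Osula and Rz\k{a}\.zewski~\cite{DOR} and takes time $f(k)\cdot n^{O(k^2)}$. Kant\'e, Paul and Thilikos~\cite{KPT} extended the typical sequences of Bodlaender and Kloks~\cite{BK} and obtained time $2^{O(k^2)}\cdot n$. This matches F\"urer's bound for pathwidth~\cite{Fur} and is, to our knowledge, the best parameterized bound so far. For pathwidth, Bodlaender, Jaffke and Telle~\cite{BJT} point out that it is open both to improve the dependence on $k$ and to prove a non-trivial lower bound.

Pathwidth can also be tested in time $n^{O(k)}$, even in digraphs. This was shown by Tamaki~\cite{Tam} and generalized to submodular functions by Nagamochi~\cite{Nag}. Their exchange argument intersects the prefixes of a layout with another set. This may disconnect the prefixes, so it does not apply to our problem.

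In terms of $n$ alone, dynamic programming over subsets~\cite{BFKKT} handles both parameters in time $O^*(2^n)$, where $O^*$ hides polynomial factors. For pathwidth the base was lowered to $1.9657$ by Suchan and Villanger~\cite{SV} and to $1.89$ by Kitsunai \emph{et al.}~\cite{KKKTT}. Whether any base below $2$ is possible for connected pathwidth was asked in~\cite{DOR}.

\subsection{Motivation}

Both known parameterized algorithms have $k^2$ in the exponent. It is natural to ask when this can be avoided, and we prove the following.
\begin{itemize}
\item Time $(4n)^{2k+O(1)}$ suffices (Theorem~\ref{thm:main}). Together with~\cite{KPT} this gives the bound $2^{O(k\min\{k,\log n\})}\cdot n$.
\item Under the Exponential Time Hypothesis (ETH), time $2^{o(k^2)}n^{o(k)}$ does not suffice, and time $n^{o(k)}$ does not suffice even when $n$ is polynomial in $k$ (Theorem~\ref{thm:lower}).
\item Time $O(1.999^n)$ suffices, whatever the value of $k$ (Theorem~\ref{thm:exact}).
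\end{itemize}
The first result does not improve on~\cite{KPT} when $k=O(\log n)$. The second shows that, under ETH, no algorithm can lower the exponent $k^2$ of~\cite{KPT} on all inputs.

\subsection{Outline}

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:alg} describes the main algorithm and Section~\ref{sec:analysis} analyzes it. From~\cite{DOR} we take the idea that most components hanging from a separator can be cleaned one at a time. There the number of exceptions is bounded for each subset of a bag separately. We bound their total number by $k$, and we store the other components only as requests for free searchers. The proof uses the uncrossing technique of linked decompositions~\cite{Tho} and of~\cite{Nag,Tam}, restricted to exchanges that keep the order inside each component.

Section~\ref{sec:lower} proves the lower bound, Section~\ref{sec:exact} gives the exponential algorithm, and Section~\ref{sec:open} lists open problems.

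\section{Definitions}\label{sec:def}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices, and $1\le k<n$. We call a vertex set connected if it induces a connected subgraph, and we identify components with their vertex sets. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. The \emph{boundary} of $A$ is $\partial A=N(V\setminus A)$ and its \emph{interior} is $A^\circ=A\setminus\partial A$. Prefixes and suffixes of orderings are treated as sets. We write $\binom{n}{\le k}=\sum_{i\le k}\binom ni$.

\begin{definition}
A \emph{path decomposition} of $G$ is a sequence $(X_1,\ldots,X_l)$ of subsets of $V$, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a non-empty interval. Its \emph{width} is $\max_i|X_i|-1$. It is \emph{connected} if all the sets $X_1\cup\cdots\cup X_i$ are connected. The least width of a connected path decomposition is $\cpw(G)$.
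\end{definition}

An ordering of $V$ is a \emph{$k$-ordering} if every non-empty prefix $A$ is connected and has $|\partial A|\le k$. The following translation is standard.

\begin{lemma}\label{lem:order}
We have $\cpw(G)\le k$ if and only if $G$ has a $k$-ordering.
\end{lemma}
\begin{proof}
A $k$-ordering $(v_1,\ldots,v_n)$ yields the bags $\partial\{v_1,\ldots,v_{i-1}\}\cup\{v_i\}$.
Conversely, take a connected path decomposition of width at most $k$. List the vertices by the first bag containing them, ordering the new vertices of each bag so that all prefixes stay connected. Suppose that $v$ first occurs in $X_j$ and that $A$ is the prefix before $v$. Each vertex of $\partial A$ occurs in a bag of index at most $j$. It also occurs, with a neighbor outside $A$, in a bag of index at least $j$. Hence $\partial A\cup\{v\}\subseteq X_j$ and $|\partial A|\le k$.
\end{proof}

A \emph{clearing order} of a set $U\subsetneq V$ is an ordering of $U$ in which every vertex has a neighbor that precedes it or lies outside $U$. This condition depends only on the orders induced on the components of $G[U]$. The \emph{demand} of a non-empty connected set $C\subsetneq V$ is
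\[
h(C)=1+\min_{\sigma}\max_{Z}|N(Z)\cap C|,
\]
where $\sigma$ ranges over the clearing orders of $C$ and $Z$ over the suffixes of $\sigma$. Informally, $h(C)$ further searchers are needed to clean $C$ while all of $N(C)$ is guarded.

\section{The algorithm}\label{sec:alg}

\subsection{States}

A \emph{state} is a tuple $s=(U,P,\rho,b)$ consisting of:
\begin{itemize}
\item a set $U\subsetneq V$ of vertices still to be visited;
\item a set $P\subseteq V\setminus U$ of at most $k$ vertices that stay guarded forever;
\item a function $\rho\colon V\to\mathbb Z_{\ge0}$ that vanishes on $U$;
\item a number of searchers $b\in\{1,\ldots,k+1\}$.
\end{itemize}
The elements of $T=\{x:\rho(x)>0\}$ are called \emph{reservations}. A reservation $x$ has to be guarded until a moment at which $\rho(x)$ searchers are free. Let $\Omega=U\cup T$. Put $d(\omega)=1$ for $\omega\in U$ and $d(\omega)=\rho(\omega)$ for $\omega\in T$. For $Y\subseteq\Omega$, define the \emph{guarded set} and the \emph{load} by
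\[
B(Y)=P\cup(Y\cap T)\cup N(Y\cap U),\qquad \ell(Y)=|B(Y)|.
\]
The corresponding objects of a state $s'$ are written with primes.

\begin{definition}
A \emph{schedule} of $s$ is an ordering of $\Omega$ that induces a clearing order of $U$ and satisfies
\begin{equation}\label{eq:sched}
\ell(Y)+d(\omega)\le b
\end{equation}
whenever $Y$ is the suffix beginning with $\omega$. A state is \emph{winning} if it has a schedule. In particular, states with $\Omega=\emptyset$ are winning.
\end{definition}

\begin{observation}\label{obs:basic}\leavevmode
\begin{enumerate}
\item[(a)] $\cpw(G)\le k$ if and only if $(V\setminus\{v\},\emptyset,0,k+1)$ is winning for some $v\in V$.
\item[(b)] For a non-empty connected $C\subsetneq V$, a state $(C,N(C),0,b)$ is winning if and only if $|N(C)|+h(C)\le b$.
\item[(c)] Every winning state has $\ell(\Omega)\le k$ and $\rho\le k$.
\item[(d)] $\ell(X\cup Y)+\ell(X\cap Y)\le\ell(X)+\ell(Y)$ for all $X,Y\subseteq\Omega$.
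\end{enumerate}
\end{observation}
\begin{proof}
Part (a) restates Lemma~\ref{lem:order}, and (b) restates the definition of $h$. For (c), apply \eqref{eq:sched} to the first element and to each reservation, which belongs to the guarded set of its own suffix. For (d), write $\ell(Y)=|P\cup(Y\cap T)\cup N[Y\cap U]|-|Y\cap U|$. The first term is a coverage function of $Y$ and the second is additive.
\end{proof}

A state is \emph{compact} if $\ell(\Omega)\le k$, $\rho\le k$, and $G[U]$ has at most $k$ components. The algorithm stores only compact states.

\subsection{Reduction rules}

We use two operations on a state $s$.
\begin{description}
\item[step] An element $\omega\in\Omega$ is \emph{available} if $\ell(\Omega)+d(\omega)\le b$ and either $\omega\in T$ or $\omega$ has a neighbor outside $U$. The state $s-\omega$ arises by removing $\omega$ from $U$ if $\omega\in U$, and by setting $\rho(\omega)$ to $0$ otherwise.
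\item[replacement] Let $\cC$ be a family of components of $G[U]$. The state $s/\cC$ arises by removing these components from $U$ and replacing $\rho$ with
\[
\rho'(x)=\max\bigl(\{\rho(x)\}\cup\{h(C):C\in\cC,\ x\in N(C)\}\bigr).
\]
\end{description}
By the definition of a schedule, a state with $\Omega\ne\emptyset$ is winning if and only if $s-\omega$ is winning for some available $\omega$. A step may create many components, and replacement brings their number back to at most $k$.

\subsection{Summing up}

We fill a boolean table $\Tab$ indexed by the compact states, in increasing lexicographic order of $(|U|,|T|)$. The following subroutine handles a state $s$ that need not be compact.

\medskip\noindent\textsc{Check}$(s)$. Let $S=B(\Omega)$ and reject if $|S|>k$. For each component $C$ of $G[U]$, find the least $b'\le k+1$ for which $\Tab[(C,N(C),0,b')]$ is true. If it exists, call $C$ \emph{known} and record $h(C)=b'-|N(C)|$. For every function $\pi\colon S\to\{0,\ldots,k\}$, let $\cC_\pi$ consist of the known components $C$ with $h(C)\le\pi(x)$ for all $x\in N(C)$. Accept if, for some $\pi$, the state $s/\cC_\pi$ is compact and its entry is true.

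\medskip\noindent For a compact state $s$, we set $\Tab[s]$ to true exactly when one of the following holds:
\begin{enumerate}
\item[(R1)] $\Omega=\emptyset$;
\item[(R2)] $\Tab[s-\omega]$ is true for some available $\omega\in T$;
\item[(R3)] \textsc{Check}$(s-\omega)$ accepts for some available $\omega\in U$.
\end{enumerate}
In (R2) the state $s-\omega$ is compact and has fewer reservations. In (R3) every entry consulted has a smaller set $U$. So only entries computed earlier are used.

At the end, we report that $\cpw(G)\le k$ if and only if \textsc{Check} accepts one of the states $(V\setminus\{v\},\emptyset,0,k+1)$.

\section{The analysis}\label{sec:analysis}

We first show that replacement never turns a losing state into a winning one.

\begin{lemma}\label{lem:sound}
If $s/\cC$ is winning, then so is $s$.
\end{lemma}
\begin{proof}
Components can be replaced one after another, so we may assume that $\cC=\{C\}$. Take a schedule of $s'=s/\{C\}$. The set $N(C)$ is non-empty and consists of reservations of $s'$. Let $x$ be the first of them in the schedule, and let $Y'$ be the suffix beginning with $x$. Then $N(C)\subseteq Y'\cap T'$ and
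\[
\ell'(Y')+h(C)\le\ell'(Y')+\rho'(x)\le b.
\]
Insert an optimal clearing order of $C$ directly before $x$, and delete the elements of $N(C)\setminus T$. The result is an ordering of $\Omega$ that induces a clearing order of $U$.

We verify \eqref{eq:sched}. Before the inserted block the guarded sets are unchanged, since $N(C)$ is guarded in both orderings. After the block they can only shrink. Also $\rho\le\rho'$, so \eqref{eq:sched} holds outside the block. Inside the block, when a suffix $Z$ of $C$ remains, the guarded set is contained in $B'(Y')\cup(N(Z)\cap C)$. Its size is at most $\ell'(Y')+h(C)-1\le b-1$.
\end{proof}

The converse holds for components of the following kind.

\begin{definition}
A component $C$ of $G[U]$ is \emph{loose} in a schedule of $s$ if the schedule has a suffix $Y_C\supseteq C$ with $\ell(Y_C)+h(C)\le b$.
\end{definition}

\begin{lemma}\label{lem:complete}
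If all members of $\cC$ are loose in one schedule $\sigma$ of $s$, then $s'=s/\cC$ is winning.
\end{lemma}
\begin{proof}
We assign a suffix $Y_\omega$ of $\sigma$ to each $\omega\in\Omega'$. If $\omega\in U'$, or if $\omega\in T$ and $\rho'(\omega)=\rho(\omega)$, take the suffix beginning with $\omega$. Otherwise take $Y_C$ for some $C\in\cC$ with $\omega\in N(C)$ and $h(C)=\rho'(\omega)$. In every case $\ell(Y_\omega)+d'(\omega)\le b$. Moreover, each $x\in T'$ belongs to $B(Y)$ for every suffix $Y\supseteq Y_x$.

Order $\Omega'$ by decreasing $|Y_\omega|$, putting reservations first in case of a tie. This does not change the order on $U'$. Let $Y'$ be the new suffix beginning with $\omega$. Each $x\in Y'\cap T'$ has $Y_x\subseteq Y_\omega$, so it lies in $B(Y_\omega)$. Also $Y'\cap U'=Y_\omega\cap U'$. As $U'$ is a union of components of $G[U]$, this gives $N(Y'\cap U')\subseteq N(Y_\omega\cap U)$. Hence $B'(Y')\subseteq B(Y_\omega)$, and \eqref{eq:sched} follows.
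\end{proof}

It remains to find a schedule in which almost every component is loose. For a schedule $(\omega_1,\ldots,\omega_m)$ and $0\le j\le m$, write
\[
Y_j=\{\omega_{j+1},\ldots,\omega_m\},\qquad \lambda_j=\min_{0\le t\le j}\ell(Y_t).
\]
A set $X\subseteq\Omega$ is \emph{aligned} if, for each component $C$ of $G[U]$, the set $X\cap C$ is a possibly empty suffix of the order induced on $C$. The sets $Y_j$ are aligned, and so are unions and intersections of aligned sets. The schedule is \emph{linked} if $\ell(X)\ge\lambda_j$ for every $j$ and every aligned $X\supseteq Y_j$.

\begin{lemma}\label{lem:linked}
Every winning state has a linked schedule.
\end{lemma}
\begin{proof}
Choose a schedule that minimizes $\sum_{t<m}\ell(Y_t)$, and suppose that the condition fails for some $j$. Let $X$ have the least load among the aligned supersets of $Y_j$, so that $\ell(X)<\lambda_j$. Form a new ordering by listing first $\Omega\setminus X$ and then $X$, each in its old order. Since $X$ is aligned, the order inside every component is preserved.

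For $t\ge j$, the suffix beginning with $\omega_{t+1}$ does not change. For $t<j$, it changes from $Y_t$ to $Y_t\cup X$ if $\omega_{t+1}\notin X$, and to $Y_t\cap X$ otherwise. Both sets are aligned and contain $Y_j$, so both have load at least $\ell(X)$. By Observation~\ref{obs:basic}(d), both have load at most $\ell(Y_t)$. Thus the new ordering is a schedule, and no term of the sum has grown.

Finally, $X\ne Y_j$ because $\ell(X)<\lambda_j$. So the first element of $X$ is $\omega_{t+1}$ for some $t<j$. Its new suffix is $X$, and $\ell(X)<\ell(Y_t)$. The sum has decreased, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
In a linked schedule, all but at most $k$ components of $G[U]$ are loose.
\end{lemma}
\begin{proof}
We have $k\ge\lambda_0\ge\lambda_1\ge\cdots\ge0$, so $\lambda_j<\lambda_{j-1}$ holds for at most $k$ indices $j$. It suffices to show that a component $C$ is loose if its last vertex $\omega_j$ satisfies $\lambda_j=\lambda_{j-1}$. Denote this common value by $\lambda$.

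Let $t<j$. The set $Y_t\setminus C$ is aligned and contains $Y_j$, so its load is at least $\lambda$. The sets $B(Y_t\setminus C)$ and $N(Y_t\cap C)\cap C$ are disjoint subsets of $B(Y_t)$. Therefore
\begin{equation}\label{eq:split}
\ell(Y_t)\ge\lambda+|N(Y_t\cap C)\cap C|\qquad\text{for all }t<j.
\end{equation}
Combining \eqref{eq:split} with \eqref{eq:sched} for all $t$ with $\omega_{t+1}\in C$, we see that the order induced on $C$ witnesses $\lambda+h(C)\le b$.

Now choose $t<j$ with $\ell(Y_t)=\lambda$. By \eqref{eq:split}, no edge joins $Y_t\cap C$ to $C\setminus Y_t$. Since $C$ is connected and $\omega_j\in Y_t\cap C$, we get $C\subseteq Y_t$. Thus $Y_t$ shows that $C$ is loose.
\end{proof}

\begin{lemma}\label{lem:correct}
The entry of a compact state is true if and only if the state is winning. Every call \textup{\textsc{Check}}$(s)$ made by the algorithm accepts if and only if $s$ is winning.
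\end{lemma}
\begin{proof}
We use induction along the computation. Rules (R1)--(R3) are correct provided that the earlier entries and the calls to \textsc{Check} are correct. So consider a call \textsc{Check}$(s)$. Rejecting when $|S|>k$ is justified by Observation~\ref{obs:basic}(c). By Observation~\ref{obs:basic}(b), the known components are those with $|N(C)|+h(C)\le k+1$, and their demands are recorded correctly. If the call accepts, then $s$ is winning by Lemma~\ref{lem:sound}.

Conversely, let $s$ be winning. Take a linked schedule, which exists by Lemma~\ref{lem:linked}, and let $\cC$ be the family of its loose components. Each $C\in\cC$ is known and has $h(C)\le k$, because $\emptyset\ne N(C)\subseteq B(Y_C)$. For $x\in S$, let $\pi(x)$ be the largest $h(C)$ with $C\in\cC$ and $x\in N(C)$, or $0$ if there is none.

Then $\cC\subseteq\cC_\pi$, and the states $s/\cC$ and $s/\cC_\pi$ have the same function $\rho'$. The first is winning by Lemma~\ref{lem:complete}. The second arises from it by deleting whole components, which increases no load, so it is winning too. It is compact by Lemma~\ref{lem:few} and Observation~\ref{obs:basic}(c). Hence the call accepts.
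\end{proof}

\begin{theorem}\label{thm:main}
Given a connected graph $G$ with $n$ vertices and an integer $k$, one can decide in time $(4n)^{2k}\cdot n^{O(1)}$ whether $\cpw(G)\le k$.
\end{theorem}
\begin{proof}
The algorithm is correct by Lemma~\ref{lem:correct} and Observation~\ref{obs:basic}(a).

In a compact state, the set $S=B(\Omega)$ has at most $k$ elements and contains $P$ and $T$. The set $U$ is a union of at most $k$ components of $G-S$. Hence there are at most $(k+1)\binom{n}{\le k}^2(2k+2)^k$ compact states, and they can be listed with polynomial overhead. Each entry is computed in time $(k+1)^kn^{O(1)}$. Since $\binom n{\le k}\le(en/k)^k$, the total time is at most $n^{O(1)}$ times
\[
(en/k)^{2k}\,2^k\,(k+1)^{2k}\le e^2(2e^2n^2)^k\le e^2(4n)^{2k}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

We use the following consequence of ETH, due to Impagliazzo, Paturi and Zane~\cite{IPZ}: there is $\gamma>0$ such that $3$-colorability of graphs with $\nu$ vertices cannot be decided in time $O(2^{\gamma\nu})$.

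Our reduction packs such an instance into a graph with $k=O(\sqrt\nu)$ and $n=2^{O(\sqrt\nu)}$. The position of a single searcher will store $\Theta(\sqrt\nu)$ bits. Two stored values are compared through the order in which searchers have to be placed.

\subsection{Tubes}

We first show that connectivity can simulate directed edges and individual bounds on the boundary.

\begin{definition}
A \emph{guarded instance} consists of:
\begin{itemize}
\item a connected graph $H$ and a set of \emph{arcs}, each an orientation of an edge of $H$;
\item a \emph{root} $r$ with no incoming arc;
\item an integer $\Theta$ and \emph{thresholds} $\theta\colon V(H)\to\{0,\ldots,\Theta\}$, such that $\theta(v)=\Theta$ whenever $v$ has at least two incoming arcs.
\end{itemize}
A \emph{solution} is an ordering of $V(H)$ that starts with $r$ and has the following property. If $A$ is the prefix before a vertex $v\ne r$, then some arc leads from $A$ to $v$, and $|\partial_HA|\le\theta(v)$. Here $\partial_H$ is the boundary in the undirected graph $H$.
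\end{definition}

\begin{lemma}\label{lem:tubes}
Given a guarded instance, one can construct in time polynomial in $|V(H)|+\Theta$ a connected graph $G$ such that the instance has a solution if and only if $\cpw(G)\le2\Theta+5$.
\end{lemma}
\begin{proof}
Let $k=2\Theta+5$ and $M=(k+1)^2$. A \emph{tube of width $w$ from $u$ to $v$} consists of new vertices $q_1,\ldots,q_{5M}$, where $q_i$ and $q_j$ are adjacent if $0<|i-j|\le w$. We split it into five \emph{segments} of $M$ consecutive vertices. The \emph{tail} $u$ is adjacent to all vertices of the first and fifth segments. The \emph{head} $v$ is adjacent to all vertices of the third segment.

The \emph{terminals} of $G$ are the vertices of $H$ and one new vertex $z_e$ for each edge $e$ of $H$. They are pairwise non-adjacent. We add:
\begin{itemize}
\item for each arc $(u,v)$, a tube of width $k-1-\theta(v)$ from $u$ to $v$;
\item for each edge $e=xy$, tubes of width $\Theta+3$ from $x$ to $z_e$ and from $y$ to $z_e$.
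\end{itemize}
Every width $w$ satisfies $k/2<w\le k$. We apply Lemma~\ref{lem:order} in both directions.

\medskip\noindent\emph{From a solution to a $k$-ordering.}
To \emph{sweep} a tube whose tail is already listed, we list $q_1,\ldots,q_{5M}$ in this order. If the head is not yet listed, we insert it directly after the first vertex of the third segment. This keeps all prefixes connected. At most $w$ vertices of the tube are on the boundary during the sweep, and none afterwards.

List $r$, and process the other vertices $v$ in the order of the solution. Let $A$ be the prefix before $v$. First sweep the tube of an arc from $A$ to $v$. Then sweep the tubes of the other arcs between $A$ and $v$. Finally, for each edge between $A$ and $v$, sweep its two tubes one after the other.

During this stage, the terminals on the boundary belong to $\partial_HA\cup\{v\}$, apart from $z_e$ while the edge $e$ is handled. So for an arc entering $v$ the boundary has size at most $\theta(v)+1+(k-1-\theta(v))=k$. If an arc leads from $v$ to $x\in A$, then $x$ has two incoming arcs, so $\theta(x)=\Theta\ge\theta(v)$ and the same bound holds. For an edge the size is at most $\Theta+2+(\Theta+3)=k$.

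\medskip\noindent\emph{From a $k$-ordering to a solution.}
Consider a prefix $A$ of a $k$-ordering of $G$. Call the vertices of $A^\circ$ \emph{clean} and those outside $A$ \emph{dirty}. No clean vertex is adjacent to a dirty one. Each segment has more than $k$ vertices, so it contains a clean or a dirty vertex. Call a tube \emph{active} if it contains both kinds. We claim the following.
\begin{enumerate}
\item[(T1)] At most one tube is active. An active tube has at least $w$ vertices in $\partial A$, and its tail is in $A$.
\item[(T2)] If the head or the tail of a tube is dirty, then it has a dirty neighbor in the tube. If in addition the tube is not active, then both the head and the tail have a dirty neighbor in the tube.
\end{enumerate}
For (T1), read the clean and dirty vertices of a tube from left to right. Each change from one kind to the other skips at least $w$ vertices of $\partial A$. All widths exceed $k/2$, so there is at most one change in all tubes together. Hence in an active tube the first or the last vertex read is clean. It lies in the first or the fifth segment, so the tail is in $A$.

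For (T2), a segment adjacent to a dirty terminal has no clean vertex, so it has a dirty one. If the tube is not active, then it has no clean vertex at all, and every segment has a dirty one.

Now let $v$ be any terminal other than the first one in the ordering, and let $A$ be the prefix before $v$. The vertex $v$ has a neighbor in $A$, which lies in some tube $Q$. Since $A$ is connected and contains a terminal, $A\cap Q$ contains a path from a neighbor of $v$ to a neighbor of the other terminal of $Q$. This path crosses the second or the fourth segment in steps of length at most $k$. So it has at least $\lfloor M/k\rfloor>k$ vertices, and one of them is clean. By (T2), $Q$ is active. By (T1), its tail is in $A$, and hence $v$ is its head.

The root is not the head of any tube, so it is the first terminal. Every other $v\in V(H)$ is entered by an arc from $A_H=A\cap V(H)$, and $Q$ is the tube of this arc. It remains to bound $|\partial_HA_H|$.

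For each $x\in\partial_HA_H$ choose an edge $e=xy$ of $H$ with $y\notin A$. These edges are distinct, and their tubes are not active, because $Q$ is. If $z_e\in A$, apply (T2) to the tube from $y$ to $z_e$. Otherwise apply it to the tube from $x$ to $z_e$. In the first case $z_e$, and in the second case $x$, is a terminal in $A$ with a dirty neighbor in a tube.

This gives $|\partial_HA_H|$ distinct terminals, and all of them belong to $\partial(A\cup\{v\})$. So does $v$, by (T2). The tube $Q$ is still active for the prefix $A\cup\{v\}$, so (T1) yields
\[
|\partial_HA_H|+1+(k-1-\theta(v))\le k.
\]
Thus the order induced on $V(H)$ is a solution.
\end{proof}

\subsection{Tests}

\begin{definition}
A \emph{test system} with parameters $L$ and $W$ consists of \emph{players} and of \emph{tests} $1,\ldots,\tau$. Each player $p$ has its own finite set of \emph{options}. Test $t$ involves two distinct players $p_t^1,p_t^2$ and assigns a set $\phi_t(o)\subseteq\{1,\ldots,L\}$ to each of their options $o$. Every player $p$ is involved in some test, and its first and last tests satisfy $\last(p)-\first(p)\le W$.

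The system is \emph{satisfiable} if one can choose an option $o(p)$ for each player so that $\phi_t(o(p_t^1))\cap\phi_t(o(p_t^2))=\emptyset$ for all $t$.
\end{definition}

\begin{lemma}\label{lem:tests}
Given a test system, one can construct a guarded instance with $\Theta=11W+2L+17$ that has a solution if and only if the system is satisfiable. The construction takes time polynomial in $L$, $W$ and the size of the system.
\end{lemma}
\begin{proof}
Put $Z=3W+5$ and $\delta(t)=\max\{\last(p_t^1),\last(p_t^2)\}$. The vertices of $H$ are the root $r$, \emph{checkpoints} $c_0,\ldots,c_\tau$, all the options, and the following vertices for each test $t$:
\begin{itemize}
\item two \emph{signals} $s_t^1,s_t^2$ and a \emph{release vertex} $e_t$;
\item a \emph{door} $d_{t,1},\ldots,d_{t,\Theta+1}$;
\item a \emph{chain} $x_{t,o,1},\ldots,x_{t,o,Z+L}$ for each option $o$ of $p_t^1$ or $p_t^2$.
\end{itemize}
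There are arcs from $r$ to $c_0$ and to every option. The other arcs form the paths
\begin{gather*}
c_{t-1}\to d_{t,1}\to\cdots\to d_{t,\Theta+1}\to e_t\to c_t,\\
o\to x_{t,o,1}\to\cdots\to x_{t,o,Z+L}\to s_t^i\qquad\text{for each option $o$ of $p_t^i$.}
\end{gather*}
Besides the edges underlying the arcs, $H$ has edges joining:
\begin{itemize}
\item $r$ to $c_\tau$, and each $c_{t-1}$ to $c_t$;
\item each door vertex of test $t$ to $s_t^1$ and $s_t^2$;
\item each chain vertex of test $t$ to $e_t$;
\item each of $s_t^1,s_t^2,e_t$ to $c_{\delta(t)}$;
\item each option of a player $p$ to $c_{\last(p)}$.
\end{itemize}
Call $p$ \emph{alive} at $t$ if $\first(p)\le t\le\last(p)$. Let
\[
D_t=\{r,c_{t-1}\}\cup\bigcup_{t'<t\le\delta(t')}\{s_{t'}^1,s_{t'}^2,e_{t'}\},\qquad
\beta_t=|D_t|+|\{p:p\text{ is alive at }t\}|.
\]
The union has at most $W$ terms. Every player alive at $t$ is involved in one of the tests $t-W,\ldots,t$. Hence $\beta_t\le2+3W+2(W+1)=5W+4$, and so $\beta_t+2(Z+L)+3\le\Theta$. For $1\le t\le\tau$ set
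\[
\theta(c_t)=\beta_t+3,\qquad
\theta(x_{t,o,Z+j})=\beta_t+2(Z+j-1)\quad\text{if }j\in\phi_t(o).
\]
Also set $\theta(c_0)=1$, and give all remaining vertices threshold $\Theta$. Only signals can have more than one incoming arc, so this is a guarded instance.

\medskip\noindent\emph{From a solution to a choice of options.}
A vertex with a unique incoming arc is listed after the tail of that arc. In particular, checkpoints, doors and release vertices are listed in the order of their path. Both signals of test $t$ precede $e_t$, since otherwise all $\Theta+1$ door vertices would be on the boundary just before $e_t$. In turn, $s_t^i$ is preceded by some option $o_t^i$ of $p_t^i$ and by the whole chain of $o_t^i$ in test $t$.

Consider the prefix before $c_t$, where $t\ge1$. Its boundary contains $D_t\cup\{s_t^1,s_t^2,e_t\}$. It also contains every listed option of a player alive at $t$, and each such player has at least one listed option. This already accounts for $\beta_t+3=\theta(c_t)$ vertices, so the boundary contains nothing more. We draw two conclusions.

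First, exactly one option $o(p)$ of a player $p$ precedes $c_{\last(p)}$. Hence $o_t^i=o(p_t^i)$ for all $t$ and $i$. Second, no chain vertex of test $t+1$ precedes $c_t$, because it would be on the boundary as a neighbor of $e_{t+1}$. This also holds for $t=0$, since $r$ is on the boundary and $\theta(c_0)=1$. So the chains of $o_t^1$ and $o_t^2$ in test $t$ are listed after $c_{t-1}$ and before $e_t$.

Suppose that $j\in\phi_t(o_t^1)\cap\phi_t(o_t^2)$. Consider the prefix before the later of the vertices $x_{t,o_t^1,Z+j}$ and $x_{t,o_t^2,Z+j}$. Its boundary contains $D_t$. It contains $o(p)$ for every $p$ alive at $t$, since $p$ is involved in an earlier test or is one of $p_t^1,p_t^2$. It also contains $(Z+j)+(Z+j-1)$ chain vertices, all adjacent to $e_t$. The total exceeds the threshold by one, a contradiction. Hence the options $o(p)$ satisfy the system.

\medskip\noindent\emph{From a choice of options to a solution.}
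List $r$ and $c_0$. Then, for $t=1,\ldots,\tau$, list:
\begin{enumerate}
\item the chosen options of the players with $\first(p)=t$;
\item for $j=1,\ldots,Z+L$, the $j$-th vertices of the chains of the two chosen options in test $t$, starting with the one whose threshold is below $\Theta$, if there is one (by disjointness there are never two);
\item $s_t^1$, $s_t^2$, the door of test $t$, $e_t$ and $c_t$;
\item every unchosen option of a player with $\last(p)=t$, each followed by all its chains, one after another.
\end{enumerate}
Every vertex is listed after the tail of one of its incoming arcs. Let $B_t$ consist of $D_t$ and the chosen options of the players alive at $t$, so that $|B_t|=\beta_t$.

At the start of round $t$, all options and chains of the players with $\last(p)<t$ have been listed. Consequently, $s_{t'}^1,s_{t'}^2,e_{t'}$ are interior whenever $\delta(t')<t$. The checkpoints before $c_{t-1}$, all listed door and chain vertices, and the options of those players are interior as well. So the boundary is contained in $B_t$, and this remains true in step~1.

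In step~2, only the listed vertices of the two chains are added to it. A $j$-th vertex with threshold below $\Theta$ is therefore listed when the boundary has size at most $\beta_t+2(j-1)$, as required. Throughout steps~2 and~3 the size is at most $\beta_t+2(Z+L)+3\le\Theta$, because only the latest door vertex is on the boundary. Once $e_t$ is listed, the two chains and the door become interior. So just before $c_t$ the boundary is contained in $B_t\cup\{s_t^1,s_t^2,e_t\}$, as required.

In step~4, the signals and release vertices adjacent to the new chains are already listed. The boundary can therefore gain only $c_t$, the current option and the latest chain vertex. Its size is at most $\beta_t+6\le2Z$, and all options and chain vertices have thresholds at least $2Z$.
\end{proof}

\subsection{Summing up}

To encode a coloring, we arrange the players in a grid and copy values between neighbors, as in Marx's grid tiling reductions~\cite{Marx}.

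\begin{theorem}\label{thm:lower}
Assume ETH. There are constants $\varepsilon,c>0$ such that:
\begin{enumerate}
\item[(i)] no algorithm decides whether $\cpw(G)\le k$ in time $2^{\varepsilon k^2}\cdot n^{\varepsilon k+O(1)}$;
\item[(ii)] no algorithm decides it in time $n^{\varepsilon k+O(1)}$, even on instances with $n\le k^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be a graph with $\nu\le ma$ vertices, where $m\ge2$. Split its vertex set into parts $V_1,\ldots,V_m$ of size at most $a$. For $1\le i,j\le m$, create a player $(i,j)$ whose options are the proper colorings of $F[V_i]$ with colors $1,2,3$.

The tests come in blocks $j=1,\ldots,m$. In each test below, the sets are subsets of $V_i\times\{1,2,3\}$, and an option $\chi$ of the player $(i,j)$ gets the set $\{(v,\chi(v)):v\in V_i\}$. Block $j$ contains:
\begin{itemize}
\item for each $i\ne j$, a test between $(i,j)$ and $(j,j)$, in which an option $\chi'$ of the latter gets the set $\{(v,\chi'(u)):v\in V_i,\ u\in V_j,\ uv\in E(F)\}$;
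\item if $j<m$, for each $i$, a test between $(i,j)$ and $(i,j+1)$, in which an option $\chi'$ of the latter gets the set $\{(v,g):v\in V_i,\ g\ne\chi'(v)\}$.
\end{itemize}
Tests of the second kind force the players $(i,1),\ldots,(i,m)$ to choose the same coloring. Tests of the first kind then check all edges between different parts. So the system is satisfiable if and only if $F$ is $3$-colorable.

A block has fewer than $2m$ tests, and each player occurs in at most two consecutive blocks. We can therefore take $W=4m$ and $L=3a$. Lemmas~\ref{lem:tests} and~\ref{lem:tubes} produce an equivalent instance of connected pathwidth with
\[
k=88m+12a+39,\qquad n\le\bigl(3^a(m+a)\bigr)^{O(1)},
\]
in time bounded by an expression of the same form as the bound on $n$.

For (i), take $m=a=\lceil\sqrt\nu\,\rceil$. Then $k=O(\sqrt\nu)$ and $\log n=O(\sqrt\nu)$. For (ii), take $a=\lceil\log_2m\rceil$, with $m$ least such that $ma\ge\nu$. Then $n\le k^c$ for an absolute constant $c$, and $k\log n=O(\nu)$. In both cases the assumed algorithm would decide $3$-colorability in time $2^{O(\varepsilon\nu)+o(\nu)}$, with an absolute constant hidden in the $O$. For small $\varepsilon$ this contradicts ETH.
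\end{proof}

\section{An exponential algorithm}\label{sec:exact}

Theorem~\ref{thm:main} is slower than $O^*(2^n)$ when $k$ is close to $n$. For this range we restrict the dynamic programming over subsets to a smaller family of sets.

Fix $k$, and call a non-empty set $A$ \emph{good} if it is connected and $|\partial A|\le k$. A good set is \emph{reachable} if it can be built from a singleton by adding one vertex at a time, passing only through good sets. It is \emph{extendable} if $V$ can be built from it in this way. By Lemma~\ref{lem:order}, the following are equivalent: $\cpw(G)\le k$; the set $V$ is reachable; some singleton is extendable.

The \emph{closure} of $A$ is $\cl(A)=A\cup\{u:N(u)\subseteq A\}$, and $A$ is \emph{closed} if $\cl(A)=A$. This is a simple case of the reduction rules used for pathwidth in~\cite{KKKTT,SV}. The operator $\cl$ is monotone, and $\cl(A)$ is closed. If $X$ is good and $N(u)\subseteq X$, then $X\cup\{u\}$ is connected and its boundary is contained in $\partial X$. So taking the closure preserves both reachability and extendability.

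Let $A$ be good. Let $A'\supsetneq A$ be a good set of the form $A\cup\{x\}$ or $A\cup N[x]$ such that $|A'\setminus A^\circ|\le k+1$. A \emph{move} leads from $A$ to such a set $A'$ or to $\cl(A')$. There are $O(n)$ moves from $A$. They preserve reachability, because every $X$ with $A\subseteq X\subsetneq A'$ has $|\partial X|\le|X\setminus A^\circ|\le k$.

Put $\mu=\lceil0.015\,n\rceil$ and define two families.
\begin{itemize}
\item $\cF_1$ consists of the sets $\{v\}\cup N[D]\cup J\cup\Lambda$, where $v\in V$, $|D|\le\mu$, $|J|\le\mu$, and $G[\Lambda]$ is a disjoint union of at most $\mu$ paths.
\item $\cF_2$ consists of the closed sets $A$ with $|A^\circ|\ge\mu$.
\end{itemize}

\begin{lemma}\label{lem:moves}
If $\cpw(G)\le k$, then some sequence of moves leads from a singleton to $V$ and stays within $\cF_1\cup\cF_2$.
\end{lemma}
\begin{proof}
We start from an extendable singleton $\{v\}$ and proceed in rounds. Let $A\ne V$ be the current extendable set, and fix an extension of $A$ to $V$. Let $Y$ be the first set of this extension with $Y^\circ\ne A^\circ$, and pick $y\in Y^\circ\setminus A^\circ$. The set preceding $Y$ is good and has interior $A^\circ$, so $|Y\setminus A^\circ|\le k+1$. Hence every connected $X$ with $A\subseteq X\subseteq Y$ is good. Every such $X$ is also extendable, since it can be grown to $Y$ through connected sets.

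Take a shortest path $x_0,\ldots,x_r$ from $A$ to $N[y]$ in $G[Y]$, possibly with $r=0$. In this round we add $x_1,\ldots,x_r$ one at a time, and then add what is missing of $N[y]$. These are moves between extendable sets, and they make $y$ interior.

Record $y$ in $D$, the vertex $x_1$ in $J$, and $x_2,\ldots,x_r$ in $\Lambda$, as they are added. When $x_i$ with $i\ge2$ is added, its only neighbor in the current set is $x_{i-1}$. So $G[\Lambda]$ is a disjoint union of paths, at most one from each round. All sets met in the first $\mu$ rounds therefore belong to $\cF_1$.

If $V$ has not been reached after $\mu$ rounds, then $|A^\circ|\ge\mu$. From then on we move from $A$ to $\cl(A\cup\{x\})$, where $x$ is the first vertex added in an extension of $A$. These sets are extendable and belong to $\cF_2$.
\end{proof}

\begin{lemma}\label{lem:count}
The family $\cF_1$ can be listed in time $O^*(2^{0.98n})$, and $|\cF_2|=O(2^{0.999n})$.
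\end{lemma}
\begin{proof}
We use the bound $\binom n{\le\alpha n}\le2^{\eta(\alpha)n}$ for $\alpha\le1/2$, where $\eta$ is the binary entropy. We have $\eta(0.015)<0.1124$ and $\eta(0.001)<0.0115$.

To list $\cF_1$, guess $v$, $D$, $J$, and the sets of first and of last vertices of the paths of $G[\Lambda]$. Mark the first vertices, and trace the paths one by one. If the current vertex is not a last vertex, then its successor is unmarked and is its only unmarked neighbor in $\Lambda$. Branch over its $q$ unmarked neighbors, and mark all $q$ of them. Since $q\le3^{q/3}$, the branching has at most $3^{n/3}$ leaves. Discard the outcomes that are not of the required form. The time is $O^*\bigl(\binom n{\le\mu}^43^{n/3}\bigr)$, and $4\cdot0.1124+\frac13\log_23<0.98$.

For each $A\in\cF_2$ fix a maximal independent set $I$ of $G[A^\circ]$. For every $I'\subseteq I$ we have $\cl(A\setminus I')=A$, so $A$ is the closure of at least $2^{|I|}$ sets. Hence at most $2^{0.999n}$ members of $\cF_2$ have $|I|\ge0.001n$.

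For the other members we use $A^\circ\subseteq N[I]\subseteq A$. Choosing $I$ fixes at least $\mu$ vertices of $A$, so their number is at most $\binom n{\le0.001n}2^{n-\mu}\le2^{0.9965n}$.
\end{proof}

\begin{theorem}\label{thm:exact}
The connected pathwidth of a connected graph with $n$ vertices can be computed in time $O(1.999^n)$.
\end{theorem}
\begin{proof}
List $\cF_1$ and store it in a search tree. Membership in $\cF_2$ can be tested in polynomial time. For each $k$, search the digraph of moves on $\cF_1\cup\cF_2$, starting from all singletons. If the search finds $V$, then $V$ is reachable and $\cpw(G)\le k$. The converse is Lemma~\ref{lem:moves}. By Lemma~\ref{lem:count} the time is $O^*(2^{0.999n})$, and $2^{0.999}<1.9987$.
\end{proof}

\section{Open problems}\label{sec:open}

Our lower bound depends on the fact that a wide tube cannot be cleaned starting from its middle. Without the connectivity requirement it can always be cleaned from an end. So the proof says nothing about ordinary pathwidth, and it remains open whether pathwidth can be tested in time $2^{o(k^2)}n^{O(1)}$. The construction also uses vertices of very large degree. Does the lower bound survive on graphs of bounded degree?

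On the algorithmic side, can the exponent $2k$ in Theorem~\ref{thm:main} be lowered to $k$, as for pathwidth~\cite{Tam}? We have not optimized the base in Theorem~\ref{thm:exact}, and we do not know whether the base $1.89$ of~\cite{KKKTT} can be reached.

\end{document}
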